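# The sample complexity of Gaussian mixtures is not the number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of $k$ Gaussians in $\mathbb R^d$ can be learned to total variation error $\varepsilon$ from $kd^2/\varepsilon^2$ samples, up to polylogarithmic factors. Whether these factors can be removed has been open. We show that they cannot, in any dimension $d\ge2$. When $1/\varepsilon$ and $k$ are polynomially related, the sample complexity is
$$\Theta\big((kd^2\log\log k+kd\log k)/\varepsilon^2\big).$$
For all small $\varepsilon$, it is $\Theta(k\log k/\varepsilon^2)$ in each fixed dimension $d\geq 2$, and $\Theta(d^2/\varepsilon^2)$ for each fixed $k$. The upper bounds adapt the method of chaining over normalized secants from the theory of manifold embeddings.

## 1. Introduction

Let $\mathcal G_{k,d}$ be the set of mixtures of at most $k$ nondegenerate Gaussian densities on $\mathbb R^d$. Weights, means and covariances are unrestricted. Let $n(k,d,\varepsilon)$ be the least number of i.i.d. samples from which some estimator achieves $\|\hat f-f\|_1\le\varepsilon$ with probability at least $2/3$, for every $f\in\mathcal G_{k,d}$.

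### Previous results

Ashtiani, Ben-David, Harvey, Liaw, Mehrabian and Plan [1] proved
$$c\,kd^2/\varepsilon^2\ \le\ n(k,d,\varepsilon)\ \le\ (kd^2/\varepsilon^2)\,\operatorname{polylog}(kd/\varepsilon).\tag{1}$$
To our knowledge these remain the best general bounds. The best bound with no logarithm of $1/\varepsilon$ is $O(k^4d^4/\varepsilon^2)$, from the VC dimension of the Yatracos sets $\{f>g\}$; see [1].

The lower bound in (1) is sharp for $k=1$ [1] and for $d=1$, where the Yatracos class has VC dimension $O(k)$ [12]. For identity covariances and bounded means, Doss, Wu, Yang and Zhou [7] proved the upper bound $O((k^4d+(2k)^{2k+2})/\varepsilon^2)$, even in Hellinger distance.

Ashtiani and Mehrabian [2] raise two related questions. One is whether the extra factors in the general bound for learning $k$-mixtures, beyond the factor $k$, are needed. The other is whether the Yatracos class of $\mathcal G_{k,d}$ has VC dimension $\tilde O(kd^2)$.

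### New results

Write $\operatorname{LL}(x)=\log\log(16x)$.

**Theorem 1.** There are absolute constants $c,C,\varepsilon_0>0$ such that for all $k,d\ge2$ and $0<\varepsilon\le\varepsilon_0$,
$$n(k,d,\varepsilon)\ \ge\ c\,\frac{kd^2\operatorname{LL}(\min\{k,1/\varepsilon\})+kd\log k}{\varepsilon^2},\tag{2}$$
$$n(k,d,\varepsilon)\ \le\ C\,\frac{kd^2\operatorname{LL}(k/\varepsilon)+kd\log k}{\varepsilon^2},\tag{3}$$
$$n(k,d,\varepsilon)\ \le\ C\,\frac{kd^2\log k}{\varepsilon^2}.\tag{4}$$

This improves both sides of (1). The bounds match in the following regimes.

| Regime | $\varepsilon^2\,n(k,d,\varepsilon)$ |
|---|---|
| all $d\ge2$, with $(\log k)^{1/A}\le\log(1/\varepsilon)\le(\log k)^A$ | $\Theta_A(kd^2\operatorname{LL}(k)+kd\log k)$ |
| $2\le d\le \log k/\operatorname{LL}(k/\varepsilon)$ | $\Theta(kd\log k)$ |
| fixed $d\ge2$, all $k$ and $\varepsilon\le\varepsilon_0$ | $\Theta_d(k\log k)$ |
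| fixed $k$, all $d$ and $\varepsilon\le\varepsilon_0$ | $\Theta_k(d^2)$ |

In particular, passing from a class to its $k$-mixtures can cost a factor $k\log k$, already for Gaussians in the plane.

Bound (4) follows from a stable embedding theorem. It gives a substitute for the Yatracos class with the VC dimension asked for in [2].

**Theorem 2.** For $k\ge2$ there is a family $\mathcal A$ of subsets of $\mathbb R^d$, of VC dimension at most $Ckd^2\log k$, such that
$$\sup_{A\in\mathcal A}\Big|\int_A(f-g)\Big|\ge0.4\,\|f-g\|_1\qquad\text{for all }f,g\in\mathcal G_{k,d}.$$
Consequently there is an estimator $\hat f\in\mathcal G_{k,d}$ such that, given $n$ samples from an arbitrary density $f$,
$$\mathbb E\|\hat f-f\|_1\le4\inf_{g\in\mathcal G_{k,d}}\|g-f\|_1+C\sqrt{kd^2\log k/n}.$$

**What remains open.** Outside the regimes in the table, a gap of at most $O(\min\{\operatorname{LL}(k/\varepsilon),\log k\})$ remains. We do not bound the VC dimension of the Yatracos class itself. Our estimators, like those of [1], are not computationally efficient.

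### Method

Eftekhari and Wakin [8], building on [3, 5], removed a logarithm from the manifold embedding theorem. They chain over the *normalized secants* of the manifold, and they treat short chords separately by replacing them with tangent vectors.

We apply this plan to the singular set $\mathcal G_{k,d}\subset L^1$. Section 4 chains over clipped, rescaled secants. Section 5 handles arbitrarily short chords. There, nearby components can cancel to high order, so tangent vectors must be replaced by jets. We show that jets of order $\operatorname{poly}(k)$ suffice, uniformly in the dimension and the length of the chord.

## 2. Tools

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We write $\gamma=N(0,I)$ and identify densities with measures. Besides Fano's inequality, symmetrization, Dudley's entropy integral and the VC inequality, we use four facts.

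**(F1) Warren's bound [15].** Any $m\ge v$ polynomials of degree at most $r$ in $v$ real variables have at most $(Crm/v)^v$ sign patterns. We also use that $2^m\le(Bm/v)^v$ with $B\ge2$ implies $m\le Cv\log B$.

**(F2) Hypercontractivity [10].** A polynomial $P$ of degree at most $r$ in Gaussian variables satisfies $\|P\|_s\le(s-1)^{r/2}\|P\|_2$ for $s\ge2$. For $r=2$ this gives $\Pr(|P|>Ct\|P\|_2)\le e^{-t}$ for $t\ge1$.

**(F3) Carbery–Wright [4].** A nonzero real such polynomial satisfies $\Pr(|P|\le t\|P\|_2)\le Crt^{1/r}$.

**(F4) Mendelson–Vershynin [14].** A function class *$t$-shatters* a set $Y$ if there are levels $(a_x)_{x\in Y}$ such that, for each $Y'\subset Y$, some function in the class is at least $a_x+t$ on $Y'$ and at most $a_x$ on $Y\setminus Y'$. If a class bounded by $1$ does not $ct$-shatter more than $V$ points, then its covering number at scale $t<1$ in $L^2$ of any probability measure is at most $(2/t)^{CV}$.

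Finally, for $q=N(\mu,\operatorname{diag}(\sigma_j^2))$,
$$\int\sqrt{\gamma q}=\prod_j\Big(\frac{2\sigma_j}{1+\sigma_j^2}\Big)^{1/2}\exp\Big(-\frac{\mu_j^2}{4(1+\sigma_j^2)}\Big).\tag{5}$$
Let $H(p,q)=\|\sqrt p-\sqrt q\|_2$. By (5), $H(\gamma,N(\mu,\Sigma))\asymp|\mu|+\|\Sigma-I\|_F$ whenever either side is below a small absolute constant.

## 3. The lower bound

A greedy choice shows that, for $M\ge16$, there are $M^{s/4}$ words in $[M]^s$ with pairwise Hamming distance at least $s/2$. We call such a set a *code*.

**Lemma 3.** Let $p$ be Gaussian and let $g_1,\dots,g_M\in\mathcal G_{m,d}$, with $M\ge256$. Suppose that for $a\ne b$,
$$\|g_a-g_b\|_1\ge\alpha,\qquad\int(g_a-g_b)^2/p\le B\alpha^2.$$
If $k\ge m+1$ and $\varepsilon\le\alpha/20$, then $n(k,d,\varepsilon)\ge c\,(k/m)\log M/(B\varepsilon^2)$.

*Proof.* Put $s=\lfloor k/(m+1)\rfloor$ and $t=10\varepsilon/\alpha\le1/2$. For $\omega$ in a code in $[M]^s$, let
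$$f_\omega=\frac1s\sum_{b=1}^s\big((1-t)p+tg_{\omega_b}\big)(\,\cdot-v_b)\in\mathcal G_{k,d}.$$
If the translations $v_b$ are far enough apart, all pairwise $L^1$ distances are at least $0.4\,t\alpha=4\varepsilon$. By joint convexity and $\mathrm{KL}\le\chi^2$, all pairwise KL divergences are at most $2t^2B\alpha^2=200B\varepsilon^2$. Apply Fano's inequality. ∎

### 3.1 Thin slabs give the term $kd\log k$

By (1) we may assume that $k$ is large. Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$ and $\hat y=(1,y)$. For $\theta$ in the unit ball of $\mathbb R^d$ and $\sigma\le1$, let $q_\theta$ be the Gaussian with $y\sim N(0,I)$ and $z\mid y\sim N(\theta\cdot\hat y,\sigma^2)$. The slab $S_\theta=\{|z-\theta\cdot\hat y|\le2\sigma\}$ has $q_\theta(S_\theta)\ge0.95$.

Let $p=N(0,I_{d-1})\otimes N(0,16)$. We claim that
$$q_{\theta'}(S_\theta)\le\frac{C\sigma}{\sigma+|\theta-\theta'|},\qquad\int\frac{q_\theta q_{\theta'}}p\le\frac C{\sigma+|\theta-\theta'|}.\tag{6}$$
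Let $y$ be centered Gaussian with covariance between $I$ and $2I$, and let $\xi$ be an independent centered Gaussian with variance in $[\sigma^2,2\sigma^2]$. Write $\theta-\theta'=(\Delta_0,\Delta_1)$. Then $(\theta-\theta')\cdot\hat y+\xi$ is normal with mean $\Delta_0$ and variance comparable to $\sigma^2+|\Delta_1|^2$. Its density on $[-2\sigma,2\sigma]$ is therefore at most $C/(\sigma+|\theta-\theta'|)$. This gives the first bound.

For the second, integrating out $z$ gives at most
$$C\,\mathbb E_y\big[\varphi((\theta-\theta')\cdot\hat y)\,e^{(a\cdot y)^2/8}\big].$$
Here $\varphi$ is the $N(0,2\sigma^2)$ density, and $a$ consists of the last $d-1$ coordinates of $(\theta+\theta')/2$. Up to a bounded factor, the exponential tilts $y$ to a Gaussian with covariance between $I$ and $\frac43I$. The same density bound now proves (6).

Let $m=\ell^2$ be the largest square less than $k$. Let $\sigma=\eta/m$, with $\eta$ a small constant. Let $\theta_1^0,\dots,\theta_m^0$ be the grid points $(a/2\ell,b/2\ell,0,\dots,0)$ with $1\le a,b\le\ell$. Choose an $\ell^{-3/2}$-separated set $V$ in the ball of radius $1/(8\ell)$, with $|V|\ge(\sqrt\ell/8)^d$.

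For $v$ in a code in $V^m$, put $\theta_i=\theta_i^0+v_i$ and $g_v=\frac1m\sum_iq_{\theta_i}$. For any two codewords and any $i$, summing over the planar grid gives
$$\sum_{j\ne i}|\theta_i-\theta_j'|^{-1}\le Cm.$$
Hence (6) yields $\int g_v^2/p\le C/\eta$.

For $v\ne v'$, let $A$ be the union of the slabs $S_{\theta_i}$ with $v_i\ne v_i'$. Then $g_v(A)\ge0.47$, whereas
$$g_{v'}(A)\le C\sigma(m+\ell^{3/2})\le0.1$$
for small $\eta$. Lemma 3 applies with constant $\alpha$ and $B$, and with $\log M\ge cmd\log k$. It gives
$$n(k,d,\varepsilon)\ge c\,kd\log k/\varepsilon^2.\tag{7}$$

### 3.2 Overlapping components give the iterated logarithm

Let $\ell=\lfloor d/2\rfloor$, and let $\lambda_0\le\lambda\le\ell^{1/3}$, where $\lambda_0$ is a large absolute constant. Put
$$m=\lceil e^{4\lambda}\rceil,\qquad\alpha^2=e^\lambda/m.$$
We construct $\exp(cm\ell^2\log\lambda)$ mixtures that satisfy Lemma 3 with separation $c\alpha$ and constant $B$.

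**The components.** Let $\pi$ be the uniform law on $\ell\times\ell$ matrices with $\|U\|_F^2=\ell$, conditioned on $\|U\|_{\rm op}\le4$. The conditioning event has probability at least $1/2$. Put $s(U,V)=\operatorname{tr}(U^TV)/\ell$. For fixed $U$ and $V\sim\pi$, the usual estimates on the sphere give
$$\mathbb Ee^{ts}\le2e^{t^2/(2\ell^2)},\qquad\Pr(|s|\ge1-\tau)\le4(2\tau)^{(\ell^2-1)/2}.\tag{8}$$

Write $x=(y,z)\in\mathbb R^\ell\times\mathbb R^\ell$. If $d$ is odd, the remaining coordinate is an independent standard normal. Let $q_U$ be the Gaussian with $y\sim N(0,I)$ and $z\mid y\sim N(a,I)$, where $a=\sqrt{\lambda/\ell}\,Uy$. Then
$$r_U:=q_U/\gamma=e^{a\cdot z-|a|^2/2}.$$
Norms of likelihood ratios below are taken under $\gamma$.

If $\|M\|_{\rm op}$ is bounded by an absolute constant, diagonalizing its symmetric part gives
$$\mathbb E\exp(\lambda y^TMy/\ell)\le\exp(\lambda\operatorname{tr}M/\ell+C\lambda^2/\ell)\le2\exp(\lambda\operatorname{tr}M/\ell).\tag{9}$$
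In particular, $\int r_U^2r_V^2\,d\gamma\le2e^{2\lambda+4\lambda s(U,V)}$.

For $\Theta=(U_1,\dots,U_m)\sim\pi^m$, put $r_\Theta=\frac1m\sum_ir_{U_i}$ and $\bar r=\mathbb Er_U$. Expanding the fourth moment and using (8),
$$\mathbb E\|r_\Theta-\bar r\|_4^4\le\frac3{m^2}\mathbb E\!\int r_U^2r_V^2\,d\gamma+\frac{16}{m^3}\mathbb E\!\int r_U^4\,d\gamma\le C\alpha^4.$$
Call $\Theta$ *good* if $\|r_\Theta-\bar r\|_4\le C\alpha$ and $|s(U_i,U_j)|\le1/\lambda$ for all $i\ne j$. By Markov's inequality and (8), $\Theta$ is good with probability at least $1/2$.

**Separation.** Let $\Pi$ be the orthogonal projection onto Hermite degrees at least $\lambda/2$ in $z$. With $E(u)=\sum_{j\ge\lambda/2}u^j/j!$,
$$\Gamma(U,V):=\langle\Pi r_U,\Pi r_V\rangle=\mathbb E_y\,E(\lambda y^TU^TVy/\ell).$$
Jensen's inequality gives $\Gamma(U,U)\ge E(\lambda)\ge0.9e^\lambda$. Also $|E(u)|\le T^{-\lambda/2}e^{T|u|}$ for $T\ge1$. Taking $T=1$ and $T=e^{10}$ and applying (9), we get
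$$|\Gamma|\le4e^{\lambda|s|}\ \text{ always},\qquad|\Gamma|\le4e^{-4\lambda}\ \text{ if }|s|\le e^{-10}.$$
Thus $\|\Pi r_\Theta\|_2^2\ge\alpha^2/2$ for good $\Theta$.

Let $\Theta$ and $\Theta'=(V_j)$ be good. Fix $j$, and suppose that $N$ indices $i$ have $|s(U_i,V_j)|>e^{-10}$. Cauchy–Schwarz, applied to a signed sum of these $U_i$, gives $N^2e^{-20}\le N+N^2/\lambda$. Hence $N\le2e^{20}$.

Let $\beta$ be the fraction of indices $j$ with $\max_i|s(U_i,V_j)|\ge1-\lambda^{-1/2}$. If $\beta\le\beta_0:=e^{-24}$, then
$$\langle\Pi r_\Theta,\Pi r_{\Theta'}\rangle\le4e^{-4\lambda}+8e^{20}(e^{-\sqrt\lambda}+\beta)\alpha^2\le\alpha^2/4,$$
and so $\|r_\Theta-r_{\Theta'}\|_2^2\ge\alpha^2/2$. For fixed $\Theta$ and $\Theta'\sim\pi^m$, (8) gives
$$\Pr(\beta>\beta_0)\le2^m\Big(4m\,(2/\sqrt\lambda)^{(\ell^2-1)/2}\Big)^{\beta_0m}\le e^{-cm\ell^2\log\lambda}.$$
Therefore a maximal family of good $r_\Theta$ that is $\alpha/2$-separated in $L^2$ has at least $\frac12e^{cm\ell^2\log\lambda}$ members. By Hölder's inequality, every difference $X$ of two members satisfies
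$$\|X\|_1\ge\|X\|_2^3/\|X\|_4^2\ge c\alpha,\qquad\|X\|_2\le C\alpha.$$
The mixtures $r_\Theta\gamma$ form the required family.

**Proof of (2).** Take $\lambda=\min\{\frac15\log k,\ \frac12\log(1/\varepsilon),\ \ell^{1/3}\}$. Use Lemma 3 if $\lambda\ge\lambda_0$, and (1) otherwise. This gives
$$\varepsilon^2n(k,d,\varepsilon)\ge c\,kd^2\min\{\operatorname{LL}(\min\{k,1/\varepsilon\}),\ \log d\}.$$
If $\operatorname{LL}(k)\le4\log d$, this and (7) imply (2). Otherwise $d\operatorname{LL}(k)\le C\log k$, and (7) alone suffices. ∎

## 4. Chaining over secants: proof of (3)

Let $0<\eta\le1/3$, and let $\psi$ clip its argument to $[-1,1]$. Define
$$T_{f,g}=\psi\Big(\frac{g-f}{\eta(g+f)}\Big).$$
Then $T_{g,f}=-T_{f,g}$ and $\int T_{f,g}(g-f)\ge\|g-f\|_1-2\eta$.

We use a variant of the minimum-distance estimator [6]. Fix a countable $L^1$-dense subset $\mathcal G_0$ of $\mathcal G_{k,d}$, and put
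$$\Delta(g)=\sup_{g'\in\mathcal G_0}\Big|\frac1n\sum_{i=1}^nT_{g,g'}(X_i)-\int T_{g,g'}\,g\Big|.$$
Let $\hat f\in\mathcal G_0$ minimize $\Delta$ to within $\eta$. For fixed $n$ the risk is continuous in the true density $f$, so we may assume $f\in\mathcal G_0$. Then
$$\|\hat f-f\|_1\le2\eta+\Delta(f)+\Delta(\hat f)\le3\eta+2\Delta(f).\tag{10}$$
So only secants through $f$ need to be controlled.

Let $D=(d+1)(d+2)/2$ be the dimension of the space of quadratic polynomials. Assume $\nu:=\lceil n/D\rceil\ge16$, and put $L=4\log(k\nu/\eta)$. Call a set *negligible* if it has $f$-measure at most $e^{-L}$ and has the form $\{Q_1\ge\log f\}\cap\{Q_2>0\}$ with $Q_1,Q_2$ quadratic.

**Lemma 4.** With probability at least $1-1/\nu$, every negligible set contains at most $CD$ sample points.

*Proof.* We use an enlarged ghost sample, as in [11]. Extend the sample to $\nu n$ points. Suppose that a negligible set contains at least $s\ge2D$ of the first $n$. Since $\nu ne^{-L}\le D$, with conditional probability at least $1/2$ it contains at most $s$ of the others.

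Now condition on the unordered extended sample. By (F1), negligible sets have at most $(C\nu^2)^{2D}$ traces on it. A trace with $r\ge s$ points has at least half of them among the first $n$ with probability at most $2^r\nu^{-r/2}\le\nu^{-s/4}$. The failure probability is thus at most $2(C\nu^2)^{2D}\nu^{-s/4}$. Take $s=CD$. ∎

Assume this event in the next two lemmas. The first says that the set where a component matters has a short description.

**Lemma 5.** Let $Y$ be any set of $m$ sample points. There is a family $\mathcal S$ of subsets of $Y$, with $\log|\mathcal S|\le C(D+d\log(km))$, that has the following property. For each $u=wq$, with $q$ Gaussian and $0<w\le1$, some $S\in\mathcal S$ satisfies
$$x\in S\Rightarrow u(x)\ge e^{-CL^6}f(x),\qquad x\notin S\Rightarrow u(x)<e^{-L}f(x)\tag{11}$$
at all but $CD$ points $x\in Y$.

*Proof.* Write $q=N(\mu,\Sigma)$ and $A=\{u\ge e^{-L}f\}$. Note that $f(A\cap B)\le e^Lq(B)$ for every Borel set $B$.

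*Case $d\le L^2$.* Here we encode by sample points, in the spirit of [1]. The ellipsoid
$$\mathcal E=\{x:|\Sigma^{-1/2}(x-\mu)|^2\le2d+8L\}$$
has $q(\mathcal E^c)\le e^{-2L}$, so $A\setminus\mathcal E$ is negligible. If $Y\cap\mathcal E$ is empty, take $S=\emptyset$.

Otherwise choose a simplex with vertices in $Y\cap\mathcal E$ that has maximal volume in the affine hull of $Y\cap\mathcal E$. Let $Z$ consist of the points of $Y$ in this hull whose barycentric coordinates all lie in $[-1,1]$. Maximality gives $Z\supset Y\cap\mathcal E$. On $Z$,
$$|\Sigma^{-1/2}(x-\mu)|^2\le(d+1)^2(2d+8L),$$
so $u\ge e^{-CL^6}u(\mu)$ there. Hence $S=\{x\in Z:f(x)\le e^Lu(\mu)\}$ satisfies (11) outside $A\setminus\mathcal E$. The set $S$ is determined by the vertices and a threshold for $f$, so there are at most $(m+1)^{d+2}$ possibilities.

*Case $d>L^2$.* If $f(A)\le e^{-L}$, take $S=\emptyset$. Otherwise $\int\sqrt{uf}\ge e^{-3L/2}$. So $w\ge e^{-3L}$, and some component $p$ of $f$ has $\int\sqrt{pq}\ge e^{-3L}$. Choose affine coordinates, depending only on $p$, in which $p=\gamma$.

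Let $\sigma_j^2$ be the eigenvalues of $\Sigma$. By (5), $|\mu|$ and all $\sigma_j^{\pm1}$ are at most $e^{CL}$. Moreover, at most $CL$ of the $\sigma_j$ lie outside $[1/2,2]$, and the others satisfy $\sum(\sigma_j-1)^2\le CL$.

Replace those others by $1$ to obtain $\Sigma_0$. Since $\Sigma_0-I$ has rank at most $CL$, the possible pairs $(\mu,\Sigma_0)$ have an $e^{-C'L}$-net, in Euclidean and Frobenius norm, of size $e^{CdL^2}\le e^{CD}$. Let $q'=N(\mu',\Sigma')$ be the nearest net point.

Put $J=\mathrm{KL}(q\|q')+\mathrm{KL}(q'\|q)$, so that
$$2J=\operatorname{tr}\big[(\Sigma^{-1}-\Sigma'^{-1})(\Sigma'-\Sigma)\big]+(\mu-\mu')^T(\Sigma^{-1}+\Sigma'^{-1})(\mu-\mu').$$
This expression is at most $CL$ at $(\mu',\Sigma')=(\mu,\Sigma_0)$. For large $C'$, moving to the net point changes it by at most $1$. Thus $J\le CL$.

In coordinates where $q=\gamma$ and $q'=N(b,\operatorname{diag}(1/a_j))$,
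$$\operatorname{Var}_q\log(q/q')=\sum_j\big(\tfrac12(a_j-1)^2+a_j^2b_j^2\big)\le2J\max_ja_j\le2J(2J+2).$$
The same bound holds under $q'$. By (F2), $|\log(q/q')|>C_1Lt$ has probability at most $e^{-t}$ under both $q$ and $q'$, for $t\ge1$.

Put $M=L+2C_1L^2$ and $S=\{x\in Y:q'(x)\ge e^{-M}f(x)\}$. The sets
$$A\cap\{\log(q/q')>2C_1L^2\},\qquad\{q'\ge e^{-M}f\}\cap\{\log(q'/q)>2C_1LM\}$$
have $f$-measure at most $e^Le^{-2L}$ and $e^Me^{-2M}$, respectively. So both are negligible, and (11) holds outside them. There are at most $1+ke^{CD}$ possible sets $S$. ∎

**Lemma 6.** The class $\{T_{f,g}:g\in\mathcal G_{k,d}\}$ does not $\eta$-shatter more than $V=C(kD\log L+kd\log k)$ sample points.

*Proof.* Let $Y$ be shattered, with $m=|Y|\ge CkD$. The function $T_{f,g}$ is a nondecreasing $2/\eta$-Lipschitz function of $g/f$, and it equals $1$ when $g/f\ge2$. So there are thresholds $\tau_x\in[0,2]$ such that $(g(x)/f(x)-\tau_x)_{x\in Y}$ realizes all $2^m$ sign vectors with margin $\eta^2/4$.

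Write such a $g$ as $\sum_{i\le k}u_i$, and choose $S_i$ for $u_i$ by Lemma 5. Let $\mathsf T$ be a Taylor polynomial of $\exp$, of degree $O(L^6)$, with error at most $e^{-L}$ on $[-CL^6,1]$. Put $v_i=\log(u_i/f)$ and
$$\Phi_x=\sum_{i:\,x\in S_i}\mathsf T(v_i(x))-\tau_x.$$

Apart from $CkD$ exceptional points, $\Phi_x$ has the same sign as $g(x)/f(x)-\tau_x$. Indeed, if all $v_i(x)\le1$, the two quantities differ by at most $ke^{-L}<\eta^2/4$. If some $v_i(x)>1$, both are positive, because $\mathsf T\ge2.5$ on $[1,\infty)$ and every summand is at least $-e^{-L}$.

For fixed $S_1,\dots,S_k$, each $\Phi_x$ is a polynomial of degree $O(L^6)$ in the $kD$ coefficients of the quadratics $\log u_i$. Count the choices of the $S_i$, the exceptional points with their signs, and the sign patterns in (F1). We obtain
$$2^m\le e^{CkD}(km)^{Ckd}\Big(\frac{Lm}{kD}\Big)^{CkD}\le k^{C'kd}\Big(\frac{Lm}{kD}\Big)^{C'kD}.$$
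The last step uses $km=k^2D\cdot m/(kD)$ and $D^d\le e^{CD}$. By (F1), $m\le CkD\log(Lk^{d/D})$, as claimed. ∎

We now chain. Symmetrize, apply (F4) to the empirical measure, and truncate Dudley's integral at scale $C\eta$:
$$\mathbb E\Delta(f)\le C\eta+\frac C{\sqrt n}\int_0^1\sqrt{V\log(2/t)}\,dt+\frac C\nu\le C\Big(\eta+\sqrt{V/n}+\frac1\nu\Big).$$
Take $\eta=c\varepsilon$ and $n=\lceil C_0(kd^2\operatorname{LL}(k/\varepsilon)+kd\log k)/\varepsilon^2\rceil$. Then $\log L\le C(\operatorname{LL}(k/\varepsilon)+\operatorname{LL}(C_0))$. For large $C_0$, (10) gives $\mathbb E\|\hat f-f\|_1\le\varepsilon/3$. This proves (3). ∎

## 5. Short chords: proof of Theorem 2 and (4)

Put $K=2k\ge4$, so that powers $K^C$ absorb absolute constants. A normalized secant is a signed combination of $K$ Gaussians whose coefficients may be arbitrarily large. We control the resulting cancellation with differential operators that annihilate components. Operators of this kind are used in [13]; we build ours from Wronskians.

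### 5.1 Exponential sums in one variable

Let $\mathcal L=\operatorname{span}_{\mathbb C}\{z^{-2},z^{-1},z,z^2\}$. For $q\in\mathcal L$, let $|q|$ be the largest modulus of a coefficient.

For distinct $q_i\in\mathcal L$, the functions $e^{q_i}$ are linearly independent. The Wronskian of at most $K$ of them has the form $R\,e^{\sum q_i}$, where $R\ne0$ is a Laurent polynomial with exponents in $[-3K^2,K^2]$. Thus $R$ has at most $4K^2$ nonzero roots, and
$$|R'/R|\le CK^2/t\quad\text{at distance at least }t\text{ from }0\text{ and these roots}.\tag{12}$$

We use three classical identities. Let $W_j=W(f_1,\dots,f_j)$, with $W_0=1$, and put $u_j=W_j'/W_j-W_{j-1}'/W_{j-1}$. First, Frobenius's operator $\mathcal D_0=(\partial-u_b)\cdots(\partial-u_1)$ annihilates $\mathbf f=(f_1,\dots,f_b)$. The other two identities are
$$W(\mathcal D_0g_1,\dots,\mathcal D_0g_a)=\frac{W(\mathbf f,g_1,\dots,g_a)}{W(\mathbf f)},\tag{13}$$
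$$W(\mathbf f)\,W(\mathbf f,g,h)=W\big(W(\mathbf f,g),W(\mathbf f,h)\big).\tag{14}$$

Let $\kappa=cK^{-4}$. A point $z_0$ with $|z_0|=1$ *avoids* a set if the segment $[z_0/4,4z_0]$ is at distance at least $\kappa$ from that set. For small $c$, every set of at most $10K^4$ points is avoided by some $z_0$.

**Lemma 7.** Let $G=\sum_{i=1}^ac_ie^{q_i}$, where $a\le K$ and the $q_i\in\mathcal L$ are distinct with $|q_i|\le\Lambda$. If $z_0$ avoids the zeros of the successive Wronskians $W_1,\dots,W_a$, then
$$\max_{1/3\le|z|\le3}|G(z)|\le e^{K^C(1+\Lambda)}\max_{s<a}|G^{(s)}(z_0)|.$$

*Proof.* Put $y_0=G$ and $y_j=(\partial-u_j)y_{j-1}$. Then $y_a=0$ and $y_{j-1}'=u_jy_{j-1}+y_j$.

Choose two circles about $0$, with radii in $[1/4,1/3]$ and $[3,4]$, at distance at least $\kappa$ from the zeros. By (12), $|u_j|\le K^C(1+\Lambda)$ on these circles, on the segment through $z_0$, and on the disc $|z-z_0|\le\kappa/2$. Cauchy's estimates for the $u_j$ bound each $|y_j(z_0)|$ by a quantity of the asserted form. Apply Gronwall's inequality along the segment and the circles, and then the maximum principle. ∎

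**Lemma 8.** There is an integer $B\le K^C$ with the following property. Let
$$G(z)=\sum_{i\le K}c_ie^{a_iz+b_iz^2}=\sum_jG_jz^j,\qquad Y=\max_i\max\{|a_i|,|b_i|^{1/2}\}.$$
Then for $N\ge2B$,
$$\sum_{j>N}|G_j|\le(2Y)^{N-B}e^{CB(1+Y^2)}\sum_{j\le B}|G_j|.$$

*Proof.* Assume $Y>0$ and merge equal exponents. Let $M(r)=\max_{|z|\le r}|G|$. Lemma 7 applied to $G(2rz/3)$, together with Cauchy's estimates, gives
$$M(2r)\le e^{B(1+Y^2r^2)/4}M(r)\qquad(r>0)\tag{15}$$
for a suitable $4\le B\le K^C$. At $r=1/Y$ it follows that $\sum_{j>B}|G_j|r^j\le2^{-B}M(2r)\le M(r)/2$. Hence
$$M(1/Y)\le2\sum_{j\le B}|G_j|Y^{-j}.$$
If $Y\le1/2$, then $\sum_{j>N}|G_j|\le Y^NM(1/Y)$. If $Y>1/2$, the sum is at most $M(2)$, and iterating (15) gives $M(2)\le e^{CB(1+Y^2)}M(1/Y)$. Both cases give the claim. ∎

The next lemma limits cancellation between two separated groups. No separation is assumed within either group.

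**Lemma 9.** Let $q_i\in\mathcal L$, for $i\in I\sqcup J$, be at most $K$ distinct functions that are real on the unit circle. Suppose that $|q_i|\le1$ and $|q_i-q_j|\ge\beta$ for all $i\in I$ and $j\in J$, where $0<\beta\le1/2$. Put $G=\sum_{I}c_ie^{q_i}$ and $F=\sum_{I\cup J}c_ie^{q_i}$. Then
$$\max_{|z|=1}|G|\le\beta^{-K^C}\int_{|z|=1}|F|\,|dz|.$$

*Proof.* Let $a=|I|$ and $b=|J|$. Let $W_{i,j}$ be the Wronskian of the first $i$ exponentials from $I$ and the first $j$ from $J$, and let $R_{i,j}$ be its Laurent factor. Let $Z$ be the set of all their zeros, and choose $z_0$ avoiding $Z$.

Let $\mathcal D$ be the Frobenius operator of the group $J$, divided by $\prod_{j\in J}(1+|q_j|)$. Then $\mathcal DF=\mathcal DG$. By (12) and Cauchy's estimates, the coefficients of $\mathcal D$ and their first $2K$ derivatives are at most $e^{K^C}$ on $|z-z_0|\le\kappa/4$.

Write $\|G\|_*=\max_{s<a}|G^{(s)}(z_0)|$. For $G$ in the span of the group $I$, consider the linear map
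$$\big(G^{(s)}(z_0)\big)_{s<a}\longmapsto\big((\mathcal DG)^{(s)}(z_0)\big)_{s<a}.$$
By Lemma 7 its norm is at most $e^{K^C}$. By (13) and telescoping, its determinant is
$$\pm\prod_{i\in I,\,j\in J}\frac{\rho_{ij}(z_0)}{1+|q_j|},\qquad\rho_{ij}=\frac{R_{i,j}R_{i-1,j-1}}{R_{i,j-1}R_{i-1,j}}.$$
Here we identify indices with their positions in their groups. By (14),
$$\pm\rho_{ij}=(q_j-q_i)'+\frac{R_{i-1,j}'}{R_{i-1,j}}-\frac{R_{i,j-1}'}{R_{i,j-1}}.$$

To bound $\rho_{ij}$ from below, let $r=C'K^6/\beta$ with $C'$ large. Choose a circle about $0$, with radius in $[r,2r]$, at distance at least $crK^{-4}$ from $Z$. On this circle $|zR'/R|\le CK^6$ for each Laurent factor $R$.

Since $q_j-q_i$ is real on the unit circle, its coefficients of $z^s$ and $z^{-s}$ have equal moduli. So some $z_1$ on the large circle has $|z_1(q_j-q_i)'(z_1)|\ge r|q_j-q_i|$. Therefore
$$|\rho_{ij}(z_1)|\ge|q_j-q_i|/4\ge\beta(1+|q_j|)/12.$$
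The function $\rho_{ij}$ is a constant times at most $CK^2$ factors $(z-\zeta)^{\pm1}$, with $\zeta\in Z\cup\{0\}$. Between $z_1$ and $z_0$, the modulus of each factor changes by a ratio of at most $1+3r/\kappa$. Hence $|\rho_{ij}(z_0)|\ge\beta^{K^C}(1+|q_j|)$.

The determinant thus has modulus at least $\beta^{K^C}$, and Cramer's rule gives
$$\|G\|_*\le\beta^{-K^C}\|\mathcal DG\|_*.\tag{16}$$

Finally, for $s<a$, average $(\mathcal DG)^{(s)}=(\mathcal DF)^{(s)}$ over the arc $z_0e^{it}$, $|t|\le\tau\le\kappa/8$, with weight proportional to $(1-t^2/\tau^2)^{K+1}$. By Lemma 7, the average differs from the value at $z_0$ by at most $\tau e^{K^C}\|G\|_*$. Integrating by parts to move all derivatives off $F$, we get
$$\|\mathcal DG\|_*\le e^{K^C}\Big(\tau\|G\|_*+\tau^{-K-1}\int_{|z|=1}|F|\,|dz|\Big).$$
Take $\tau=\beta^{K^{C''}}$, with $C''$ large enough that the first term can be absorbed in (16). Lemma 7 then completes the proof. ∎

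### 5.2 Replacing clusters by jets

Let $N=K^{C_*}$, where $C_*$ is a sufficiently large absolute integer, and put $\delta=N^{-32}$.

**Lemma 10.** Let $F=\sum_{i\le K}c_ip_i/\gamma$, where $p_i=N(\mu_i,I+A_i)$ and $|\mu_i|,\|A_i\|_F\le\delta$. Let $P$ be the projection of $F$ in $L^2(\gamma)$ onto polynomials of degree at most $N$. Then $\|F-P\|_2\le N^{-4N}\|F\|_2$.

*Proof.* The Bargmann transform sends the Hermite polynomial $\mathrm{He}_\alpha$ to $\xi^\alpha$. It is an isometry into $L^2$ of a standard complex Gaussian vector $\xi$ [10]. By the Hermite generating function, it sends $F$ to
$$\tilde F(\xi)=\sum_ic_i\exp\big(\mu_i\cdot\xi+\tfrac12\xi^TA_i\xi\big).\tag{17}$$
Apply Lemma 8 to $G(z)=\tilde F(z\xi)$. Then $G_j$ is the homogeneous part of $\tilde F$ of degree $j$, and $\|F-P\|_2=\|\sum_{j>N}G_j\|_2$.

Since $\|\xi^TA_i\xi\|_2=\sqrt2\,\|A_i\|_F$, (F2) gives $\|Y^2\|_s\le CK\delta s$ for $s\ge2$. It follows that
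$$\|(2Y)^{N-B}\|_8\le(CKN\delta)^{N/4},\qquad\|e^{CBY^2}\|_8\le2.$$
Also $\|G_j\|_4\le3^{B/2}\|F\|_2$ for $j\le B$, by (F2). Hölder's inequality now gives
$$\|F-P\|_2\le C^N(KN\delta)^{N/4}\|F\|_2\le N^{-4N}\|F\|_2.\qquad∎$$

Now let $h=\sum_ic_ip_i$ be a real combination of at most $K$ distinct Gaussians, with $\|h\|_1=1$. Join $i$ and $j$ when $H(p_i,p_j)<c\delta/K$, and call the connected components *clusters*.

In each cluster $I$, choose a member $p_I$ and put $F_I=\sum_{i\in I}c_ip_i/p_I$. Let $P_I$ be the projection of $F_I$ in $L^2(p_I)$ onto polynomials of degree at most $N$. Each cluster has Hellinger diameter at most $c\delta$. So, by (5), Lemma 10 applies to $F_I$ in coordinates where $p_I=\gamma$.

**Lemma 11.** Every cluster satisfies $\|F_I\|_{L^2(p_I)}\le N^{3N}$.

*Proof.* Take coordinates in which $p_I=\gamma$. For any two components,
$$\operatorname{Var}_\gamma\log(p_j/p_i)=\tfrac12\|\Sigma_j^{-1}-\Sigma_i^{-1}\|_F^2+|\Sigma_j^{-1}\mu_j-\Sigma_i^{-1}\mu_i|^2.$$
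So for $i\in I$, the standard deviation of $\log(p_i/\gamma)$ is at most $C\delta$. For $i\in I$ and $j\notin I$, that of $\log(p_j/p_i)$ is at least $c'\delta/K$. Indeed, a small standard deviation $s$ forces $|\mu_j-\mu_i|+\|\Sigma_j-\Sigma_i\|_F\le Cs$, and hence $H(p_i,p_j)\le Cs$.

Let $x,x'\sim\gamma$ be independent, and put $x(t)=x\cos t+x'\sin t$. Each $x(t)$ has law $\gamma$. Write
$$\log(p_i/\gamma)(x(t))=\text{const}+q_i(e^{\mathrm it}).$$
The $q_i$ belong to $\mathcal L$, are real on the unit circle, and are almost surely distinct. We have three estimates.

- For $i\in I$, $\mathbb E|q_i|\le C\delta$.
- For $i\in I$ and $j\notin I$, put $Q=\log(p_j/p_i)$. Then $8|q_j-q_i|\ge|Q(x)-Q(x')|$, so (F3) gives $\Pr(|q_j-q_i|<\delta^2)\le C\sqrt{K\delta}$.
- $\mathbb E\int_0^{2\pi}|h/\gamma|(x(t))\,dt=2\pi$.

With probability at least $1/2$, therefore, Lemma 9 applies with $\beta=\delta^2$ and the integral there is at most $C$. On this event
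$$|F_I(x)|\le\delta^{-K^{C_2}},$$
where $C_2$ does not depend on $C_*$. We may thus assume that the right side is at most $N^N$.

On the other hand, (F3) gives $|P_I(x)|\ge(CN)^{-N}\|P_I\|_2$ with probability at least $0.9$. By Lemma 10 and Chebyshev's inequality, $|F_I(x)|\ge N^{-2N}\|F_I\|_2$ with probability at least $0.8$. The two events intersect, which proves the lemma. ∎

### 5.3 Proof of Theorem 2

For $f\ne g$, let $h=(f-g)/\|f-g\|_1$. Lemmas 10 and 11 give
$$\Big\|h-\sum_Ip_IP_I\Big\|_1\le KN^{-N}.$$
Put $v_I=\log p_I$ and $v=\max_Iv_I$. Let $\mathsf T$ be a Taylor polynomial of $\exp$, of degree $CN^2$, with relative error at most $e^{-N^2}$ on $[-N^2,0]$. Define
$$\hat h=e^v\sum_{I:\ v_I\ge v-N^2}\mathsf T(v_I-v)\,P_I.$$
The set $\{v_I<v-N^2\}$ has $p_I$-measure at most $e^{-N^2}\int e^v\le Ke^{-N^2}$. By Cauchy–Schwarz and Lemma 11,
$$\|h-\hat h\|_1\le KN^{-N}+KN^{3N}\big(e^{-N^2}+\sqrt K\,e^{-N^2/2}\big)\le0.1.$$
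Let $A=\{\hat h>0\}$. Since $\int h=0$,
$$2\int_Ah=\int(2\cdot1_A-1)\,h\ge\|\hat h\|_1-0.1\ge0.8.$$
Let $\mathcal A$ consist of all sets $A$ obtained in this way. It has the required embedding property.

**VC dimension.** Fix the partition into clusters; there are at most $K^K$ choices. The set $A$ is then described by $W\le CKd^2$ real parameters. These are the quadratic $v_I$ and a normalizing affine map for each cluster, and the triple $(c_i,\mu_i,A_i)$ in normalized coordinates for each component. By (17), for fixed $x$ the value $P_I(x)$ is a polynomial of degree at most $2N+1$ in these parameters.

Consider $m\ge W$ points. The signs of $v_I-v_{I'}$ and $v_I-v_{I'}+N^2$ at these points determine the maximizing index and the range of summation. These are at most $2K^2m$ affine functions of the parameters. Once their signs are fixed, membership of each point in $A$ is decided by one polynomial of degree at most $CN^2$. Applying (F1) twice bounds the number of traces by
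$$K^K\,(CK^2m/W)^W\,(CN^2m/W)^W.$$
Hence the VC dimension is at most $CW\log K\le Ckd^2\log k$.

**Estimation.** Let $\mathbb P_n$ be the empirical measure and write $\|\mu\|_{\mathcal A}=\sup_{A\in\mathcal A}|\mu(A)|$. Let $\hat f\in\mathcal G_{k,d}$ minimize $\|\hat f-\mathbb P_n\|_{\mathcal A}$ to within $1/n$. For any true density $f$ and any $g\in\mathcal G_{k,d}$,
$$0.4\,\|\hat f-g\|_1\le2\|g-\mathbb P_n\|_{\mathcal A}+\frac1n\le\|g-f\|_1+2\|f-\mathbb P_n\|_{\mathcal A}+\frac1n.$$
The VC inequality [6] gives $\mathbb E\|f-\mathbb P_n\|_{\mathcal A}\le C\sqrt{kd^2\log k/n}$. The triangle inequality now proves Theorem 2. Markov's inequality gives (4), which completes the proof of Theorem 1. ∎
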